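\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\y}{\mathbf y}
\newcommand{\Y}{\mathbf Y}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\w}{\mathbf w}
\newcommand{\z}{\mathbf z}
\newcommand{\p}{\mathbf p}
\newcommand{\e}{\mathbf e}
\newcommand{\f}{\mathbf f}
\newcommand{\F}{\mathbf F}
\newcommand{\RR}{\mathbf R}
\newcommand{\U}{\mathbf U}
\newcommand{\n}{\mathbf n}
\newcommand{\ta}{\bm\tau}
\newcommand{\ps}{\bm\psi}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Variable density flows with injection and suction]{Uniqueness for density-dependent Navier-Stokes equations with injection and suction}
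\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study incompressible viscous flows of variable density in a bounded plane domain with a permeable wall, under Navier's slip law or a Dirichlet condition. Nothing is assumed about the sign or the zeros of the normal velocity. The initial velocity has finite energy, and the initial and entering densities are measurable functions lying between two positive constants. We prove that there is exactly one weak solution, and that it depends on the initial velocity and on the boundary controls in a Lipschitz way. No energy inequality is required.
\end{abstract}

\maketitle

\section{Introduction}

This article settles the uniqueness of weak solutions, in the absence of vacuum, for a non-homogeneous fluid that is injected into and sucked out of a bounded domain $\Omega\subset\R^2$ with smooth boundary $\Gamma$. The motion is described by
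\begin{equation}\label{NS}
\left\{
\begin{array}{ll}
\partial_t\rho+\dv(\rho\y)=0,\qquad \dv\y=0 & \text{in }\Omega_T=(0,T)\times\Omega,\\[1mm]
\partial_t(\rho\y)+\dv(\rho\y\otimes\y)+\nabla p=\Delta\y+\rho\f & \text{in }\Omega_T,\\[1mm]
\y\cdot\n=a & \text{on }\Gamma_T=(0,T)\times\Gamma,\\[1mm]
\rho=\rho_b & \text{on }\Gamma_T\cap\{a<0\},\\[1mm]
\rho(0)=\rho_0,\qquad \y(0)=\y_0 & \text{in }\Omega,
\end{array}\right.
\end{equation}
together with one of the two tangential conditions
\begin{align}
[2D(\y)\n+\alpha\y]\cdot\ta&=b\qquad\text{on }\Gamma_T,\tag{N}\\
\y\cdot\ta&=b\qquad\text{on }\Gamma_T.\tag{D}
\end{align}
The unknowns are the density $\rho$, the velocity $\y$ and the pressure $p$. We write $D(\y)$ for the symmetric part of $\nabla\y$, $\n$ for the outer unit normal and $\ta=(-n_2,n_1)$ for the unit tangent. The function $\alpha$ is the friction coefficient and $\f$ is a body force. The pair $(a,b)$ is the boundary control, and $\int_\Gamma a\,d\gamma=0$ at all times.

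When no fluid crosses the boundary, weak solutions were constructed by Kazhikhov \cite{Kaz} and, in greater generality, by Lions \cite{Lions}, who left their uniqueness open even in two dimensions. Unique solvability for smooth densities goes back to \cite{LS}. Densities that are only bounded were treated in \cite{DM13}, \cite{PZZ}, \cite{DW}, and with vacuum in \cite{DM19}, for initial velocities in spaces smaller than $L_2$. Hao, Shao, Wei and Zhang \cite{HSWZ} reached the energy space: in the whole plane, Lions' weak solutions are unique if the density is bounded away from zero. Relative energy proofs and stability estimates are given in \cite{CSV}, \cite{Sk}.

For permeable walls, the linear transport problem was solved by Boyer \cite{Bo} (see also \cite{CDS}), and weak solutions of the coupled system were constructed by Boyer and Fabrie \cite{BF07}, \cite[Chapter VI]{BF}. As far as we know, uniqueness was not known for a general normal velocity, even with smooth data. The difficulty lies at the points where outflow meets inflow. Such points are excluded in the theory of strong compressible flows of \cite{VZ}, and they are singled out as an obstacle for the Euler equations in \cite{NS}.

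To see the difficulty, take the field $(1,x_1)$ in the half-plane $x_2>0$. Its orbits are the parabolas $x_2=x_1^2/2+c$. Those with $c>0$ stay inside, while those with $c<0$ leave and come back carrying the entering density. Hence the density develops in general a jump along $c=0$, however smooth the data are, and the theory for regular densities does not apply. The proofs for rough densities use either Lagrangian coordinates or, following Hoff \cite{Hoff}, an estimate of the difference of two densities in a space $W^{-1}_q$ with $q<\infty$. The first method needs the two flows to consist of the same particles. The second needs the backward transport equation to preserve $W^1_{q'}$, but its solutions also jump along $c=0$.

We take our starting point from Chemetov and Cipriano \cite{CC}, who studied an optimal control problem for (N) with constant density. They lift $a$ by a harmonic gradient, absorb the energy that enters through the wall by trace interpolation, and use an adjoint state $\p$ satisfying
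\begin{equation}\label{shift}
\p\cdot\n=0,\qquad [2D(\p)\n+(\alpha+a)\p]\cdot\ta=0 .
\end{equation}
Adding $a$ to the friction coefficient makes their duality formula hold whatever the sign of $a$. We use this device twice. For the momentum equation, an adjoint problem with friction $\alpha+a\rho$ replaces the energy inequality. For the continuity equation we add a small diffusion, and the rotated gradient of the adjoint solution then satisfies a condition of the form \eqref{shift}. In the $L_1$ norm the added friction cancels the convective flux exactly, a cancellation which also underlies the $BV$ estimate of Bardos, le Roux and N\'ed\'elec \cite{BLN}.

The new step is a version of this cancellation with transported weights (Proposition \ref{adj}). It controls the difference of two densities by the energy norm of the difference of the velocities (Proposition \ref{dens}), with no information on the inflow set. The time-weighted estimates for the velocity are adapted from \cite{PZZ}, and the treatment of a Lipschitz norm that is not integrable at $t=0$ follows \cite{HSWZ}. Vacuum and three-dimensional flows are not considered.

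The article is arranged in the following way. Section \ref{s2} collects the notation and the known results that we need, and Section \ref{s3} states the two theorems. In Section \ref{s4} we construct a solution that is regular for positive times. The adjoint transport equation is studied in Section \ref{s5} and applied to the density in Section \ref{s6}. Section \ref{s7} concerns the adjoint momentum equation. In Section \ref{s8} we compare an arbitrary weak solution with the regular one by duality. The theorems are proved in Section \ref{s9}.

\section{General setting}\label{s2}

We write $\|\cdot\|_q$ for the norm of $L_q(\Omega)$, put $\nabla^\perp=(-\partial_2,\partial_1)$, and omit $d\mathbf x$, $d\gamma$, $dt$ when no confusion can arise. The curvature of $\Gamma$ is $\kappa$, with $\kappa=1$ for the unit disc. The distance $\ell$ to $\Gamma$ is smooth on a strip $\{\ell\le\ell_0\}\subset\overline\Omega$, and $\nabla\ell=-\n$ on $\Gamma$. We fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$.

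Let
\[
H=\{\vv\in L_2(\Omega):\ \dv\vv=0,\ \vv\cdot\n=0\},\qquad
V=\begin{cases}H\cap H^1(\Omega)&\text{for (N)},\\ H\cap H^1_0(\Omega)&\text{for (D)}.\end{cases}
\]
In the case (D) we put $\alpha=0$. All boundary integrals containing an element of $V$ then vanish, and the two cases can be treated together. The energy space is
\[
X_t=L_\infty(0,t;L_2(\Omega))\cap L_2(0,t;H^1(\Omega)),
\]
with the sum of the two norms. We shall use the classical inequalities
\begin{gather}
\|v\|_q\le C\|v\|_2^{2/q}\|v\|_{H^1}^{1-2/q}\quad(q=4,8),\qquad
\|v\|_{L_2(\Gamma)}^2\le C\|v\|_2\|v\|_{H^1},\label{GN}\\
\|v\|_\infty^2\le C\|v\|_2\|v\|_{H^2},\qquad
\|v\|_\infty^2\le C\|v\|_4\|v\|_{W^1_4},\label{Ag}\\
\frac1\eps\int_{\{\ell<\eps\}}|v|\le C\|v\|_{W^1_1(\Omega)}\qquad(0<\eps\le\ell_0).\label{strip}
\end{gather}
In particular $\|v\|_{L_4(\Omega_t)}\le C\|v\|_{X_t}$, with $C$ independent of $t$.

The next lemma follows from Korn's inequality, \eqref{GN} and the regularity theory of the Stokes system; see \cite{SS}, \cite{AR} for (N) and \cite{Tem} for (D).

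\begin{lemma}\label{stokes}
Let $\alpha\in C^\infty(\Gamma)$. For a sufficiently large $\lambda$, the form
\[
\langle\uu,\ps\rangle=2\int_\Omega D(\uu):D(\ps)+\int_\Gamma\alpha\,\uu\cdot\ps+\lambda\int_\Omega\uu\cdot\ps
\]
is a scalar product on $V$ equivalent to that of $H^1(\Omega)$. If $\uu\in V$ and $\langle\uu,\ps\rangle=\int_\Omega\mathbf g\cdot\ps$ for all $\ps\in V$, then $\|\uu\|_{W^2_q}\le C\|\mathbf g\|_q$ for $q=2,4$. The associated self-adjoint operator $A$ in $H$ has eigenfunctions $\e_k\in C^\infty(\overline\Omega)$, which form an orthonormal basis of $H$ and an orthogonal basis of $V$.
\end{lemma}

We denote by $V_n$ the span of $\e_1,\dots,\e_n$ and by $P_n$ the orthogonal projection onto it. The controls are taken in
\[
\mathcal H=\Big\{(a,b)\in C^2([0,T];C^5(\Gamma))^2:\ \int_\Gamma a(t)=0\text{ for all }t\Big\}.
\]
We have not tried to optimize this regularity.

\begin{lemma}\label{lift}
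There is a bounded linear map $(a,b)\mapsto\Y$ from $\mathcal H$ to $C^2([0,T];C^2(\overline\Omega))$ such that $\dv\Y=0$, $\Y\cdot\n=a$, and $\Y$ satisfies the tangential condition. Consequently
\begin{equation}\label{green}
2\int_\Omega D(\Y):D(\ps)+\int_\Gamma(\alpha\Y-b\ta)\cdot\ps=-\int_\Omega\Delta\Y\cdot\ps,\qquad\ps\in V.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta h=0$ in $\Omega$ and $\partial_\n h=a$ on $\Gamma$. By Schauder's estimates, $\nabla h\in C^4(\overline\Omega)$. For a function $g$ on $\Gamma$, let $\tilde g$ be its extension that is constant along the normals, multiplied by $1-\chi(\ell/\ell_0)$. We take
\[
\begin{array}{lll}
\Y=\nabla h+\frac12\nabla^\perp(\ell^2\tilde g),& g=b-[2D(\nabla h)\n+\alpha\nabla h]\cdot\ta&\text{for (N)},\\[1mm]
\Y=\nabla h-\nabla^\perp(\ell\tilde g),& g=b-\nabla h\cdot\ta&\text{for (D)}.
\end{array}
\]
The boundary conditions are checked directly, and \eqref{green} is Green's formula.
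\end{proof}

A field $\y\in L_2(0,T;H^1(\Omega))$ is called \emph{admissible} if $\dv\y=0$ and $\y\cdot\n\in L_\infty(\Gamma_T)$. The following result is due to Boyer \cite{Bo}; see also \cite[Chapter VI]{BF}.

\begin{lemma}\label{boyer}
Let $\y$ be admissible, $a=\y\cdot\n$, and let $\rho_0\in L_\infty(\Omega)$, $\rho_b\in L_\infty(\Gamma_T)$ take values in $[m,M]$. There are functions $\rho$ on $\Omega_T$ and $\rho_\Gamma$ on $\Gamma_T$, with values in $[m,M]$, such that $\rho\in C([0,T];L_q(\Omega))$ for all $q<\infty$, $\rho(0)=\rho_0$, $\rho_\Gamma=\rho_b$ on $\{a<0\}$, and
\begin{equation}\label{tr}
\int_\Omega(\rho\phi)(t)-\int_\Omega\rho_0\phi(0)=\int_{\Omega_t}\rho(\partial_t\phi+\y\cdot\nabla\phi)-\int_{\Gamma_t}a\rho_\Gamma\phi
\end{equation}
for all $t\le T$ and $\phi\in C^1(\overline\Omega_T)$. Any bounded pair which satisfies the inflow condition, and \eqref{tr} for $t=T$ and $\phi(T)=0$, has the same $\rho$ and the same $a\rho_\Gamma$.
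\end{lemma}

We write $\rho=\rho[\y]$. Let $0\le s<T$ and $\vv,\ps\in H^1(s,T;H^1(\Omega))$ with $\ps(T)=0$. Taking $\phi=\vv\cdot\ps$ in \eqref{tr}, first for smooth fields and then by density, we obtain
\begin{multline}\label{prod}
-\int_s^T\!\!\int_\Omega\rho\vv\cdot\big(\partial_t\ps+(\y\cdot\nabla)\ps\big)+\int_s^T\!\!\int_\Gamma a\rho_\Gamma\vv\cdot\ps\\
=\int_\Omega(\rho\vv\cdot\ps)(s)+\int_s^T\!\!\int_\Omega\rho\big(\partial_t\vv+(\y\cdot\nabla)\vv\big)\cdot\ps .
\end{multline}

\begin{lemma}\label{weak}
Let $\y_k,\y$ be admissible, with $\y_k\to\y$ in $L_1(\Omega_T)$ and $a_k\to a$ in $L_1(\Gamma_T)$. Let the data $\rho_{0,k},\rho_{b,k}$ be uniformly bounded and converge in $L_1$ to $\rho_0,\rho_b$. Then $\rho_k(t)\rightharpoonup\rho(t)$ weakly-$*$ in $L_\infty(\Omega)$ for every $t$, and $a_k\rho_{k,\Gamma}\rightharpoonup a\rho_\Gamma$ weakly in $L_1(\Gamma_T)$.
\end{lemma}

\begin{proof}
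Take weak-$*$ limits of $\rho_k$ and $\rho_{k,\Gamma}$ along a subsequence. We can pass to the limit in \eqref{tr} with $t=T$, $\phi(T)=0$, and in the equality $\min(a_k,0)(\rho_{k,\Gamma}-\rho_{b,k})=0$. Lemma \ref{boyer} identifies the limits. The convergence at each time then follows from \eqref{tr}.
\end{proof}

\section{Formulation of the problem and main results}\label{s3}

From now on we fix $T>0$, $\alpha\in C^\infty(\Gamma)$, $\f\in C^1(\overline\Omega_T)$, and measurable functions $\rho_0$ on $\Omega$ and $\rho_b$ on $\Gamma_T$ with
\begin{equation}\label{H1}
0<m\le\rho_0\le M,\qquad m\le\rho_b\le M .
\end{equation}
The values of $\rho_b$ matter only where $a<0$. The remaining data satisfy
\begin{equation}\label{H2}
(a,b)\in\mathcal H,\qquad\y_0\in L_2(\Omega),\qquad\dv\y_0=0,\qquad\y_0\cdot\n=a(0).
\end{equation}
For an admissible $\y\in X_T$ and $\rho=\rho[\y]$ we set
\[
B_\y(\w,\ps)=\int_{\Omega_T}\Big\{-\rho\w\cdot\big(\partial_t\ps+(\y\cdot\nabla)\ps\big)+2D(\w):D(\ps)\Big\}+\int_{\Gamma_T}(\alpha+a\rho_\Gamma)\,\w\cdot\ps .
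\]

\begin{definition}\label{def}
A pair $(\rho,\y)$ is a weak solution of \eqref{NS} with {\rm(N)} or {\rm(D)} if $\y\in X_T$, $\y-\Y\in L_2(0,T;V)$, $\rho=\rho[\y]$, and
\begin{equation}\label{wf}
B_\y(\y,\ps)=\int_{\Omega_T}\rho\f\cdot\ps+\int_{\Gamma_T}b\,\ps\cdot\ta+\int_\Omega\rho_0\y_0\cdot\ps(0)
\end{equation}
for every $\ps\in H^1(0,T;V)$ with $\ps(T)=0$.
\end{definition}

No energy inequality is included in this definition. Our first theorem says that the problem is uniquely solvable in this class.

\begin{teo}\label{T1}
Assume \eqref{H1} and \eqref{H2}. Then the system \eqref{NS}, with either {\rm(N)} or {\rm(D)}, has exactly one weak solution. It satisfies $\y\in C([0,T];L_2(\Omega))$ and
\[
\sqrt t\,\y\in L_2(0,T;H^2(\Omega)\cap W^1_\infty(\Omega)),\qquad t\,\partial_t\y\in L_2(0,T;H^1(\Omega)).
\]
\end{teo}

The second theorem compares two flows whose inflow regions may be different.

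\begin{teo}\label{T2}
Let $(\rho_i,\y_i)$, $i=1,2$, be the weak solutions with the same $\rho_0,\rho_b$ and with data $(\y_{0,i},a_i,b_i)$ satisfying \eqref{H2} and $\|\y_{0,i}\|_2+\|(a_i,b_i)\|_{\mathcal H}\le R_0$. Put
\begin{equation}\label{delta}
\delta=\|\y_{0,1}-\y_{0,2}\|_2+\|(a_1-a_2,b_1-b_2)\|_{\mathcal H}.
\end{equation}
Then
\[
\|\y_1-\y_2\|_{X_T}+\sup_{0\le t\le T}\|\rho_1(t)-\rho_2(t)\|_{(H^1(\Omega))'}\le C\delta,
\]
where $C$ depends only on $\Omega,T,\alpha,\f,m,M$ and $R_0$.
\end{teo}

\section{State equation}\label{s4}

Here we construct one weak solution by Galerkin's method and show that it becomes regular for $t>0$. In this section the constants depend only on $\Omega,T,\alpha,\f,m,M$ and a bound for $\|\y_0\|_2+\|(a,b)\|_{\mathcal H}$.

We look for $\y_n=\uu_n+\Y$, with $\uu_n(t)\in V_n$ and $\uu_n(0)=P_n(\y_0-\Y(0))$, such that
\begin{equation}\label{gal}
\int_\Omega\rho_n\F_n\cdot\e+\langle\uu_n,\e\rangle=\int_\Omega(\Delta\Y+\lambda\uu_n)\cdot\e\qquad\text{for all }\e\in V_n,
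\end{equation}
where $\rho_n=\rho[\y_n]$ and $\F_n=\partial_t\y_n+(\y_n\cdot\nabla)\y_n-\f$.

\begin{proposition}\label{galerkin}
The problem \eqref{gal} has a solution on $[0,T]$, and
\begin{multline}\label{est}
\sup_{t\le T}\big(\|\y_n\|_2+t\|\y_n\|_{H^2}+t\|\F_n\|_2\big)
+\int_0^T\big(\|\y_n\|_{H^1}^2+t\|\y_n\|_{H^2}^2+t\|\F_n\|_2^2\big)\,dt\\
+\int_0^Tt^2\big(\|\partial_t\y_n\|_{H^1}^2+\|\F_n\|_{H^1}^2\big)\,dt\le C .
\end{multline}
If $\y_0-\Y(0)\in V$, then $\partial_t\uu_n$ is moreover bounded in $L_2(\Omega_T)$.
\end{proposition}

\begin{proof}
We drop the index $n$.

\emph{Step 1: existence and energy estimate.} Given $\bar\uu\in C([0,T];V_n)$, put $\bar\y=\bar\uu+\Y$ and $\rho=\rho[\bar\y]$. Let $\uu$ solve \eqref{gal} with $\F$ replaced by
\[
\partial_t\uu+(\bar\y\cdot\nabla)\uu+\partial_t\Y+((\uu+\Y)\cdot\nabla)\Y-\f .
\]
This is a linear system of ordinary differential equations with continuous coefficients, whose mass matrix is at least $m$ times the identity. Taking $\e=\uu$ and using \eqref{tr} with $\phi=|\uu|^2/2$, we get
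\[
\frac12\frac d{dt}\int_\Omega\rho|\uu|^2+\langle\uu,\uu\rangle\le-\frac12\int_\Gamma a\rho_\Gamma|\uu|^2+C(1+\|\uu\|_2^2).
\]
By \eqref{GN} the boundary term is at most $\frac12\langle\uu,\uu\rangle+C\|\uu\|_2^2$. Gronwall's lemma gives $\|\uu\|_{X_T}\le C$, independently of $\bar\uu$ and $n$.

Thus $\bar\uu\mapsto\uu$ maps a ball of $C([0,T];V_n)$ into itself. The image is bounded in $C^1([0,T];V_n)$. The map is continuous, because by Lemma \ref{weak} the coefficients of the system converge pointwise and boundedly when $\bar\uu$ converges. Schauder's theorem yields a solution of \eqref{gal}.

\emph{Step 2: first weighted estimate.} Put
\[
\z=\partial_t\uu,\qquad\RR=\F-\z=\partial_t\Y+(\y\cdot\nabla)\y-\f,\qquad N=1+\langle\uu,\uu\rangle,\qquad Q=N+\|\z\|_2 .
\]
By Step 1, $\|\y\|_2\le C$ and $\int_0^TN\,dt\le C$. The choice $\e=A\uu$, Lemma \ref{stokes} and \eqref{GN} give
\[
\|\y\|_{H^2}\le C(1+\|\z\|_2+\|\RR\|_2),\qquad\|\RR\|_2\le C+CN^{1/2}\|\y\|_{H^2}^{1/2}.
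\]
Hence
\begin{equation}\label{H2est}
\|\y\|_{H^2}\le CQ,\qquad\|\RR\|_2^2\le CNQ .
\end{equation}
The choice $\e=\z$ and Young's inequality now give
\begin{equation}\label{N}
N'+m\|\z\|_2^2\le CN^2 .
\end{equation}
We multiply by $t$ and apply Gronwall's lemma to $tN$, with the integrable coefficient $CN$. The result is
\begin{equation}\label{w1}
\sup_{t\le T}tN+\int_0^TtQ^2\,dt\le C .
\end{equation}
If $\y_0-\Y(0)\in V$, then $N(0)$ is bounded uniformly in $n$, and \eqref{N} without the weight proves the last assertion.

\emph{Step 3: second weighted estimate.} By \eqref{tr}, the function $t\mapsto\int_\Omega\rho\phi$ is Lipschitz for every $\phi\in C^1(\overline\Omega_T)$. This applies to $\phi=\e_i\cdot\e_j$ and $\phi=\RR\cdot\e_j$, so $\z$ is Lipschitz in time. We differentiate \eqref{gal} with the help of \eqref{tr} and then take $\e=\z$:
\begin{align*}
\frac12\frac d{dt}\int_\Omega\rho|\z|^2+\langle\z,\z\rangle
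={}&-\int_\Omega\rho\,\y\cdot\nabla\Big(\frac{|\z|^2}2+\RR\cdot\z\Big)+\int_\Gamma a\rho_\Gamma\Big(\frac{|\z|^2}2+\RR\cdot\z\Big)\\
&+\int_\Omega(\Delta\partial_t\Y+\lambda\z-\rho\,\partial_t\RR)\cdot\z .
\end{align*}
Let $Z=\|\z\|_{H^1}$. From \eqref{GN}, \eqref{Ag} and \eqref{H2est} we have
\begin{gather*}
\|\y\|_4\le CN^{1/4},\qquad\|\y\|_8^2\le CN^{3/4},\qquad\|\y\|_\infty\le CQ^{1/2},\\
\|\nabla\y\|_4+\|\nabla\y\|_{L_2(\Gamma)}\le CN^{1/4}Q^{1/2},\qquad\|\z\|_4+\|\z\|_{L_2(\Gamma)}\le CQ^{1/2}Z^{1/2}.
\end{gather*}
Moreover
\begin{gather*}
|\nabla\RR|\le C(1+|\nabla\y|^2+|\y||\nabla^2\y|),\\
|\partial_t\RR|\le|\z||\nabla\y|+|\y||\nabla\z|+C(1+|\y|+|\nabla\y|).
\end{gather*}
Since $1\le N\le Q$, H\"older's inequality gives
\begin{align*}
\int_\Omega|\y||\z||\nabla\z|&\le CN^{1/4}Q^{1/2}Z^{3/2},\\
\int_\Omega\big(|\z|^2|\nabla\y|+|\y||\RR||\nabla\z|\big)&\le\|\z\|_4^2\|\nabla\y\|_2+C(1+\|\y\|_8^2\|\nabla\y\|_4)Z\le CN^{1/2}QZ,\\
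\int_\Omega|\y||\nabla\RR||\z|&\le C\big(1+\|\y\|_4\|\nabla\y\|_4^2+\|\y\|_8^2Q\big)\|\z\|_4\le CN^{3/4}Q^{3/2}Z^{1/2},\\
\int_\Gamma\big(|\z|^2+|\RR||\z|\big)&\le CN^{1/4}QZ .
\end{align*}
The remaining terms are at most $CNQ^2$. By Young's inequality,
\[
\frac d{dt}\int_\Omega\rho|\z|^2+\langle\z,\z\rangle\le CNQ^2\le CN\|\z\|_2^2+CN^3 .
\]
We multiply by $t^2$ and use \eqref{w1} and Gronwall's lemma:
\begin{equation}\label{w2}
\sup_{t\le T}tQ+\int_0^Tt^2Z^2\,dt\le C .
\end{equation}
Finally, $\|\F\|_2\le CQ$, $\|\nabla\F\|_2\le Z+CQ^{3/2}$ and $t^2Q^3\le CtQ^2$. So \eqref{est} follows from \eqref{H2est}, \eqref{w1} and \eqref{w2}.
\end{proof}

\begin{teo}\label{exist}
Under the assumptions \eqref{H1}, \eqref{H2} there is a weak solution $(\rho,\y)$ for which $\y$ and $\F=\partial_t\y+(\y\cdot\nabla)\y-\f$ satisfy \eqref{est}. For almost every $t$ and every $\ps\in V$,
\begin{equation}\label{strong}
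\int_\Omega\big\{\rho\F\cdot\ps+2D(\y):D(\ps)\big\}+\int_\Gamma\alpha\,\y\cdot\ps=\int_\Gamma b\,\ps\cdot\ta .
\end{equation}
In addition,
\begin{equation}\label{lip}
\|t\F\|_{L_4(\Omega_T)}+\int_0^Tt\|\y\|_{W^1_\infty}^2\,dt\le C .
\end{equation}
\end{teo}

\begin{proof}
By \eqref{est}, a subsequence of $\y_n$ converges to some $\y$ weakly-$*$ in $X_T$ and strongly in $C([s,T];H^1(\Omega))$ for every $s>0$. Hence it converges strongly in $L_2(\Omega_T)$, and by \eqref{GN} in $L_2(\Gamma_T)$. Also $\F_n\rightharpoonup\F$ in $L_2((s,T)\times\Omega)$, and \eqref{est} passes to the limit.

By \eqref{green} and \eqref{prod}, the pair $(\rho_n,\y_n)$ satisfies \eqref{wf}, with $\y_n(0)$ in place of $\y_0$, for all $\ps\in C^1([0,T];V_k)$ with $k\le n$ and $\ps(T)=0$. Lemma \ref{weak} and the strong convergence of $\y_n$ allow us to let $n\to\infty$. By density, $(\rho[\y],\y)$ is a weak solution. Taking in \eqref{wf} test functions that vanish near $t=0$ and using \eqref{prod}, we obtain \eqref{strong}.

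The function $t\F$ is bounded in $X_T$, and therefore in $L_4(\Omega_T)$. From \eqref{strong}, \eqref{green} and Lemma \ref{stokes} we get $\|\y\|_{W^2_4}\le C(1+\|\y\|_4+\|\F\|_4)$. By \eqref{GN},
\begin{align*}
t^{1/4}\|\y\|_{W^1_4}&\le C\|\y\|_{H^1}^{1/2}\big(\sqrt t\,\|\y\|_{H^2}\big)^{1/2},\\
t^{3/4}\|\F\|_4&\le C\big(\sqrt t\,\|\F\|_2\big)^{1/2}\big(t\|\F\|_{H^1}\big)^{1/2},
\end{align*}
and both right-hand sides are bounded in $L_2(0,T)$. Since $\|\y\|_{W^1_\infty}^2\le C\|\y\|_{W^1_4}\|\y\|_{W^2_4}$ by \eqref{Ag}, this proves \eqref{lip}.
\end{proof}

\section{Adjoint transport equation}\label{s5}

This section contains the estimate on which uniqueness depends. Fix $t\in(0,T]$, $\nu\in(0,1]$, and a compactly supported field $\vv\in C^\infty([0,T]\times\R^2)$ with $\dv\vv=0$ in $\Omega_T$. Put
\[
\Lambda(s)=\int_s^t\|\nabla\vv(r)\|_{L_\infty(\R^2)}\,dr .
\]
For $\xi\in C_c^\infty(\Omega)$, $\xi\ge0$, we consider the backward problem
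\begin{equation}\label{phi}
\left\{
\begin{array}{ll}
-\partial_r\varphi-\vv\cdot\nabla\varphi=\nu\Delta\varphi&\text{in }(0,t)\times\Omega,\\[1mm]
\varphi=0&\text{on }(0,t)\times\Gamma,\\[1mm]
\varphi(t)=\xi&\text{in }\Omega .
\end{array}\right.
\end{equation}
The compatibility conditions hold to all orders, so $\varphi\in C^\infty([0,t]\times\overline\Omega)$; see \cite{LSU}. By the maximum principle, $0\le\varphi\le\max\xi$, and $\partial_\n\varphi\le0$ on $\Gamma$.

On the boundary we have $\partial_r\varphi=0$ and $\nabla\varphi=(\partial_\n\varphi)\n$. Therefore
\begin{equation}\label{bd}
\nu\Delta\varphi=\nu\big(\n\cdot\nabla^2\varphi\,\n+\kappa\,\partial_\n\varphi\big)=-(\vv\cdot\n)\,\partial_\n\varphi\qquad\text{on }\Gamma .
\end{equation}
In terms of $\p=\nabla^\perp\varphi$ this reads
\[
\p\cdot\n=0,\qquad\Big[2D(\p)\n+\Big(2\kappa+\frac{\vv\cdot\n}\nu\Big)\p\Big]\cdot\ta=0,
\]
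which is the adjoint condition \eqref{shift} for the viscosity $\nu$ and the friction $2\kappa$.

By a \emph{weight} on $[s,t]$ we mean a smooth function $G\ge0$ on $[s,t]\times\overline\Omega$ with $\partial_rG+\vv\cdot\nabla G=0$. No boundary condition is imposed on it.

\begin{proposition}\label{adj}
Let $0\le s<t$ and let $G,\Theta$ be weights on $[s,t]$ with $G+|\nabla G|\le\Theta$. Then
\begin{multline}\label{key}
\int_\Omega G(s)|\nabla\varphi(s)|\le e^{\Lambda(s)}\int_\Omega\big(G(t)|\nabla\xi|+C_0\,\Theta(t)\,\xi\big)\\
+\nu K_0\big(\sup|\Delta G|+\sup|\Delta\Theta|\big),
\end{multline}
where $C_0=1+\max|\kappa|$ and $K_0$ depends only on $\Omega,T,\vv,\xi$.
\end{proposition}

\begin{proof}
Multiplying \eqref{phi} by $\Theta$ and integrating by parts, we find
\[
-\frac d{dr}\int_\Omega\Theta\varphi=-\nu\int_\Gamma\Theta|\partial_\n\varphi|+\nu\int_\Omega\varphi\,\Delta\Theta .
\]
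Hence
\begin{equation}\label{flux}
\nu\int_s^t\!\!\int_\Gamma\Theta|\partial_\n\varphi|\le\int_\Omega\Theta(t)\xi+\nu\int_s^t\!\!\int_\Omega\varphi|\Delta\Theta| .
\end{equation}

For $\eta>0$ let $q=(|\nabla\varphi|^2+\eta^2)^{1/2}$. We differentiate \eqref{phi} in space. Since $q$ is a convex function of $\nabla\varphi$,
\[
-\partial_rq-\vv\cdot\nabla q-\nu\Delta q\le|\nabla\vv|\,q .
\]
Multiplication by $G$ and integration by parts give
\[
-\frac d{dr}\int_\Omega Gq\le\|\nabla\vv\|_\infty\int_\Omega Gq+\int_\Gamma G\big((\vv\cdot\n)q+\nu\,\partial_\n q\big)-\nu\int_\Gamma q\,\partial_\n G+\nu\int_\Omega q\,\Delta G .
\]
On $\Gamma$ we have $q\,\partial_\n q=\partial_\n\varphi\,(\n\cdot\nabla^2\varphi\,\n)$. By \eqref{bd},
\[
(\vv\cdot\n)q+\nu\,\partial_\n q=(\vv\cdot\n)\frac{\eta^2}q-\nu\kappa\frac{|\partial_\n\varphi|^2}q\le\eta|\vv|+\nu|\kappa||\partial_\n\varphi| .
\]
Thus the convective flux disappears as $\eta\to0$, whatever the sign of $\vv\cdot\n$. We apply Gronwall's lemma and let $\eta\to0$:
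\[
\int_\Omega G(s)|\nabla\varphi(s)|\le e^{\Lambda(s)}\Big\{\int_\Omega G(t)|\nabla\xi|+C_0\nu\int_s^t\!\!\int_\Gamma\Theta|\partial_\n\varphi|+\nu\int_s^t\!\!\int_\Omega|\nabla\varphi||\Delta G|\Big\}.
\]
For $G=\Theta=1$, this inequality and \eqref{flux} show that $\|\nabla\varphi(r)\|_1$ is bounded uniformly in $r$ and $\nu$. For general weights we insert this bound and \eqref{flux} in the right-hand side, and \eqref{key} follows.
\end{proof}

\section{Lipschitz continuity of the velocity-to-density mapping}\label{s6}

We now turn \eqref{key} into an estimate for $\rho[\y_1]-\rho[\y_2]$. Two approximation lemmas are needed. The first is classical (compare \cite{Bar}, \cite{BLN}), and we prove it in the form used below.

\begin{lemma}\label{diff}
Let $\vv$ be as in Section \ref{s5} and $\rho_*\in C^\infty(\overline\Omega_T)$, $|\rho_*|\le M$. Let $\rho^\nu\in H^1(0,T;L_2(\Omega))\cap L_2(0,T;H^2(\Omega))$ solve
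\[
\partial_t\rho^\nu+\vv\cdot\nabla\rho^\nu=\nu\Delta\rho^\nu,\qquad\rho^\nu=\rho_*\quad\text{on }\Gamma_T\text{ and at }t=0 .
\]
Then $|\rho^\nu|\le M$, and $\rho^\nu(t)\rightharpoonup\rho[\vv](t)$ weakly-$*$ for every $t$ as $\nu\to0$. Here $\rho[\vv]$ has the initial and entering values of $\rho_*$.
\end{lemma}

\begin{proof}
The bound is the maximum principle. Let $\bar\rho$ be a weak-$*$ limit in $L_\infty(\Omega_T)$ along a sequence $\nu\to0$, and put $\theta=\rho^\nu-\rho_*$. Take $0\le\zeta\in C^\infty(\overline\Omega_T)$ with support in $\{\ell<\ell_0,\ \vv\cdot\nabla\ell>0\}$, and set $\omega=\zeta e^{-\ell/\eps}$. Multiplying the equation for $\theta$ by $\theta\omega$, we get
\[
0\le\int_{\Omega_T}\theta^2(\partial_t\omega+\vv\cdot\nabla\omega+\nu\Delta\omega)+C\int_{\Omega_T}\omega
\le-\frac c\eps\int_{\Omega_T}\theta^2\omega+C\Big(\eps+\frac\nu\eps\Big),
\]
with $c,C>0$ independent of $\nu$ and $\eps$. Letting $\nu\to0$ gives
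\begin{equation}\label{trace}
\frac1\eps\int_0^T\!\!\int_{\{\ell<\eps\}}\zeta\,(\bar\rho-\rho_*)^2\le C\eps .
\end{equation}

Let $\sigma$ be a weak-$*$ limit in $L_\infty(\Gamma_T)$, along a sequence $\eps\to0$, of the averages $\int_0^1\chi'(l)\bar\rho(t,\mathbf x-\eps l\n)\,dl$. By \eqref{trace}, $\sigma=\rho_*$ on $\{\vv\cdot\n<0\}$. The function $\bar\rho$ satisfies \eqref{tr} with $t=T$ for test functions that vanish near $\Gamma$ and at time $T$. We use $\phi\,\chi(\ell/\eps)$ with $\phi(T)=0$ and let $\eps\to0$. This yields \eqref{tr} for $\phi$, with $\rho_\Gamma=\sigma$. By Lemma \ref{boyer}, $\bar\rho=\rho[\vv]$. The convergence at each time follows from
\[
\int_\Omega\rho^\nu(t)\xi=\int_\Omega\rho_*(0)\xi+\int_{\Omega_t}\rho^\nu(\vv\cdot\nabla\xi+\nu\Delta\xi),\qquad\xi\in C_c^\infty(\Omega).\qedhere
\]
\end{proof}

\begin{lemma}\label{ext}
There is a linear operator $\mathcal E$ which extends divergence free fields from $\Omega$ to $\R^2$ and is bounded in each of the norms of $L_4$, $H^1$ and $W^1_\infty$. The fields $\mathcal E\y$ are supported in a fixed ball and are divergence free in a fixed neighbourhood of $\overline\Omega$.
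\end{lemma}

\begin{proof}
Choose a point $\mathbf x_j$ in each hole of $\Omega$. Then
\[
\y=\nabla^\perp\Psi+\sum_jc_j\frac{\mathbf x-\mathbf x_j}{|\mathbf x-\mathbf x_j|^2},\qquad\int_\Omega\Psi=0,
\]
where $2\pi c_j$ is the flux of $\y$ out of the $j$-th hole. This flux is an integral of $\y$ against the gradient of a fixed smooth function, so $|c_j|\le C\|\y\|_1$. We extend $\Psi$ by Stein's operator \cite[Chapter VI]{St}, which is bounded in $W^1_4$, $H^2$ and $W^2_\infty$. We then multiply the resulting field by a compactly supported cut-off function equal to $1$ near $\overline\Omega$ and to $0$ near the points $\mathbf x_j$.
\end{proof}

For a function $g\ge0$ on $(0,T)$ we put
\[
\mathcal I[g](t)=\frac1t\int_0^t\Big(\frac ts\Big)^{1/4}g(s)\,ds=\int_0^1l^{-1/4}g(lt)\,dl .
\]
Minkowski's inequality gives, for every $t'\le T$,
\begin{equation}\label{hardy}
\|\mathcal I[g]\|_{L_q(0,t')}\le4\|g\|_{L_q(0,t')},\qquad q=2,4 .
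\end{equation}

\begin{proposition}\label{dens}
Let $\y_1,\y_2$ be admissible fields, with possibly different normal traces, and suppose that $\int_0^Tt\|\y_2\|_{W^1_\infty}^2dt\le K$. Put $\widehat\y=\y_1-\y_2$ and $\widehat\rho=\rho[\y_1]-\rho[\y_2]$. Then, for every $t\in(0,T]$ and $\xi\in W^1_{4/3}(\Omega)$,
\begin{equation}\label{densest}
\Big|\int_\Omega\widehat\rho(t)\,\xi\Big|\le CMt\,\Big(\mathcal I\big[\|\widehat\y\|_4\big](t)\,\|\nabla\xi\|_{4/3}+\mathcal I\big[\|\widehat\y\|_{H^1}\big](t)\,\|\xi\|_2\Big),
\end{equation}
where $C$ depends only on $\Omega$ and $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: smooth fields and data.} Let $\vv_1,\vv_2$ be fields as in Section \ref{s5} and $\w=\vv_1-\vv_2$. Let $\rho_1^\nu,\rho_2^\nu$ be given by Lemma \ref{diff} with the same $\rho_*$. Their difference vanishes on $\Gamma_T$ and at time $0$, and
\[
(\partial_t+\vv_2\cdot\nabla-\nu\Delta)(\rho_1^\nu-\rho_2^\nu)=-\dv(\rho_1^\nu\w).
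\]
Let $\varphi$ solve \eqref{phi} with $\vv=\vv_2$ and $0\le\xi\in C_c^\infty(\Omega)$. Integration by parts gives
\begin{equation}\label{dual1}
\int_\Omega(\rho_1^\nu-\rho_2^\nu)(t)\,\xi=\int_0^t\!\!\int_\Omega\rho_1^\nu\,\w\cdot\nabla\varphi .
\end{equation}

For $s\le r\le t$, let $\Phi_{s,r}(\mathbf x)$ be the position at time $s$ of the trajectory of $\vv_2$ in $\R^2$ that passes through $\mathbf x$ at time $r$. This map and its inverse have Lipschitz constants at most $e^{\Lambda(s)}$. For $\eta>0$ define
\begin{align*}
G_s(r)&=\big(|\w(s)|^2+\eta^2\big)^{1/2}\circ\Phi_{s,r},\\
\Theta_s(r)&=G_s(r)+e^{\Lambda(s)}\big(|\nabla\w(s)|^2+\eta^2\big)^{1/2}\circ\Phi_{s,r}.
\end{align*}
These are weights on $[s,t]$, with $|\w(s)|\le G_s(s)$ and $G_s+|\nabla G_s|\le\Theta_s$. Their Laplacians are bounded uniformly in $s$. We apply \eqref{key} for each $s$ in \eqref{dual1} and let $\nu\to0$. By Lemma \ref{diff},
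\begin{equation}\label{mid}
\Big|\int_\Omega(\rho[\vv_1]-\rho[\vv_2])(t)\,\xi\Big|\le CM\int_0^te^{\Lambda(s)}\int_\Omega\big(G_s(t)|\nabla\xi|+\Theta_s(t)\xi\big)\,d\mathbf x\,ds ,
\end{equation}
where $C$ depends only on $\Omega$.

\emph{Step 2: general test functions.} For $0\le\xi\in C^\infty(\overline\Omega)$ we apply \eqref{mid} to $\xi\,\chi(\ell/\eps)$. By \eqref{strip}, the additional term satisfies
\[
\int_\Omega G_s(t)\,\xi\,|\nabla\chi(\ell/\eps)|\le C\|G_s(t)\xi\|_{W^1_1(\Omega)}\le C\int_\Omega\big(G_s(t)|\nabla\xi|+\Theta_s(t)\xi\big).
\]
Letting $\eps\to0$, we see that \eqref{mid} holds for such $\xi$ with a larger $C$.

Next we let $\eta\to0$, use H\"older's inequality and change variables. The Jacobian of $\Phi_{s,t}^{-1}$ is at most $e^{2\Lambda(s)}$, so the left-hand side of \eqref{mid} does not exceed
\begin{equation}\label{mid2}
CM\int_0^te^{3\Lambda(s)}\Big(\|\w(s)\|_{L_4(\R^2)}\|\nabla\xi\|_{4/3}+\|\w(s)\|_{H^1(\R^2)}\|\xi\|_2\Big)\,ds .
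\end{equation}
By density this is true for all non-negative $\xi\in W^1_{4/3}(\Omega)$. Splitting $\xi$ into its positive and negative parts removes the sign condition.

\emph{Step 3: general fields and data.} Let $\vv_{i,k}$ be the mollification in $(t,\mathbf x)$, at scale $1/k$, of $\mathbf 1_{(2/k,T)}\mathcal E\y_i$. For large $k$ these fields are as in Section \ref{s5}, and they converge to $\mathcal E\y_i$ in $L_2(0,T;H^1(\R^2))$. By Jensen's inequality,
\[
\int_0^Tr\|\nabla\vv_{2,k}\|_{L_\infty(\R^2)}^2\,dr\le CK .
\]
The Cauchy-Schwarz and Young inequalities then give
\[
3\Lambda(s)\le C\Big(K\log\frac ts\Big)^{1/2}\le C^2K+\frac14\log\frac ts .
\]
Thus $e^{3\Lambda(s)}\le C(t/s)^{1/4}$, with $C$ depending only on $\Omega$ and $K$.

Choose $\rho_{*,k}\in C^\infty(\overline\Omega_T)$ with $|\rho_{*,k}|\le M$, whose initial and boundary values converge in $L_1$ to $\rho_0$ and $\rho_b$. We apply the bound \eqref{mid2} to $\vv_{i,k}$ and $\rho_{*,k}$, and let $k\to\infty$. The left-hand side converges by Lemma \ref{weak}. On the right we use that $s^{-1/4}\in L_2(0,t)$, and then Lemma \ref{ext}. This proves \eqref{densest}.
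\end{proof}

\section{Adjoint momentum equation}\label{s7}

Let $\y\in X_T$ be admissible, $a=\y\cdot\n$ and $\rho=\rho[\y]$. The adjoint problem associated with the form $B_\y$ on an interval $(0,t')$ is
\[
\left\{
\begin{array}{ll}
-\rho\big(\partial_t\p+(\y\cdot\nabla)\p\big)+\nabla\pi=\Delta\p+\U,\qquad\dv\p=0&\text{in }\Omega_{t'},\\[1mm]
\p\cdot\n=0,\qquad[2D(\p)\n+(\alpha+a\rho_\Gamma)\p]\cdot\ta=0&\text{on }\Gamma_{t'},\\[1mm]
\p(t')=0&\text{in }\Omega,
\end{array}\right.
\]
with the boundary condition replaced by $\p=0$ in the case (D). Its coefficients are too rough to give a time derivative of $\p$ directly. We therefore replace $\y$ by a bounded field $\tilde\y$, and $a\rho_\Gamma$ by a function $\beta\in C^1(\overline\Gamma_T)$, subject to
\begin{equation}\label{coef}
|\tilde\y|\le|\y|,\qquad|\beta|\le M\|a\|_{L_\infty(\Gamma_T)}.
\end{equation}

\begin{proposition}\label{adjm}
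Let $0<t'\le T$ and $\U\in L_2(0,t';H)$. There is $\p\in H^1(0,t';H)\cap L_2(0,t';V)$ with $\p(t')=0$ such that, for almost every $t$ and all $\e\in V$,
\begin{equation}\label{p}
\int_\Omega\Big\{-\rho\big(\partial_t\p+(\tilde\y\cdot\nabla)\p\big)\cdot\e+2D(\p):D(\e)\Big\}+\int_\Gamma(\alpha+\beta)\p\cdot\e=\int_\Omega\U\cdot\e .
\end{equation}
It satisfies
\begin{equation}\label{pest}
\|\p\|_{X_{t'}}\le C\min\big\{\|\U\|_{L_1(0,t';H)},\ \|\U\|_{L_2(0,t';V')}\big\},
\end{equation}
where $C$ depends only on $\Omega,T,\alpha,m,M$ and bounds for $\|a\|_{L_\infty(\Gamma_T)}$ and $\|\y\|_{X_T}$.
\end{proposition}

\begin{proof}
Let $\p_n\in H^1(0,t';V_n)$ solve the linear system \eqref{p} for $\e\in V_n$, with $\p_n(t')=0$. We take $\e=\p_n$ and use \eqref{tr} and \eqref{coef}:
\begin{multline*}
-\frac12\frac d{dt}\int_\Omega\rho|\p_n|^2+\langle\p_n,\p_n\rangle\le\lambda\|\p_n\|_2^2+\int_\Gamma\Big(\frac{a\rho_\Gamma}2-\beta\Big)|\p_n|^2\\
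+2M\|\y\|_4\|\nabla\p_n\|_2\|\p_n\|_4+\int_\Omega\U\cdot\p_n .
\end{multline*}
By \eqref{GN} and Young's inequality, the first three terms on the right are at most
\[
\tfrac12\langle\p_n,\p_n\rangle+C(1+\|\y\|_4^4)\|\p_n\|_2^2 .
\]
The last term is bounded both by $\|\U\|_2\|\p_n\|_2$ and by $\|\U\|_{V'}\|\p_n\|_V$. Since $\y\in L_4(\Omega_T)$, Gronwall's lemma gives \eqref{pest} for $\p_n$.

Now take $\e=-\partial_t\p_n$. With $E=2\|D(\p_n)\|_2^2+\int_\Gamma(\alpha+\beta)|\p_n|^2$ we find
\[
m\|\partial_t\p_n\|_2^2-\frac12E'\le\frac12\int_\Gamma|\partial_t\beta||\p_n|^2+\big(M\|\tilde\y\|_\infty\|\nabla\p_n\|_2+\|\U\|_2\big)\|\partial_t\p_n\|_2 .
\]
Here $E(t')=0$, and $E(0)\ge-C\|\p_n(0)\|_2^2$ by Lemma \ref{stokes} and \eqref{GN}. Hence, for fixed $\tilde\y$ and $\beta$, the sequence $\partial_t\p_n$ is bounded in $L_2(\Omega_{t'})$. Any weak limit of $\p_n$ has the required properties.
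\end{proof}

\section{Duality property}\label{s8}

The adjoint state allows us to estimate a field in the energy norm without using the field itself as a test function.

\begin{proposition}\label{duality}
Let $\y\in X_T$ be admissible, $\w\in X_T\cap L_2(0,T;V)$ and $0<t'\le T$. Suppose that
\begin{equation}\label{hyp}
|B_\y(\w,\ps)|\le L\|\ps\|_{X_{t'}}
\end{equation}
for all $\ps\in H^1(0,T;V)$ vanishing on $[t',T]$. Then $\|\w\|_{X_{t'}}\le CL$, with $C$ depending on the same quantities as in Proposition \ref{adjm}.
\end{proposition}

\begin{proof}
Let $\p$ be given by Proposition \ref{adjm}, extended by zero for $t>t'$. The fields $P_n\p$ are allowed in \eqref{hyp}. They converge to $\p$ in $H^1(0,T;H)\cap L_2(0,T;V)$, and hence in $X_T$. As $\y,\w\in L_4(\Omega_T)$, the inequality \eqref{hyp} holds for $\ps=\p$. Taking $\e=\w(t)$ in \eqref{p} and integrating in time, we obtain the duality relation
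\[
\int_{\Omega_{t'}}\U\cdot\w=B_\y(\w,\p)+\int_{\Omega_{t'}}\rho\,\w\cdot\big((\y-\tilde\y)\cdot\nabla\big)\p+\int_{\Gamma_{t'}}(\beta-a\rho_\Gamma)\,\w\cdot\p .
\]
The absolute value of the right-hand side is at most
\[
\Big(L+M\|\w\|_{L_4(\Omega_T)}\|\y-\tilde\y\|_{L_4(\Omega_T)}+C\|(\beta-a\rho_\Gamma)\w\|_{L_2(\Gamma_T)}\Big)\|\p\|_{X_{t'}} .
\]
We use \eqref{pest}, and let $\tilde\y\to\y$ and $\beta\to a\rho_\Gamma$ almost everywhere, keeping \eqref{coef}. By dominated convergence,
\[
\Big|\int_{\Omega_{t'}}\U\cdot\w\Big|\le CL\min\big\{\|\U\|_{L_1(0,t';H)},\ \|\U\|_{L_2(0,t';V')}\big\}.
\]
Since $L_2(0,t';H)$ is dense in both spaces, the assertion follows.
\end{proof}

\begin{proposition}\label{compare}
Let $(\rho_1,\y_1)$ be any weak solution with data $(\y_{0,1},a_1,b_1)$. Let $(\rho_2,\y_2)$ be a solution given by Theorem \ref{exist} with data $(\y_{0,2},a_2,b_2)$. Then, with $\delta$ as in \eqref{delta},
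\[
\|\y_1-\y_2\|_{X_T}\le C\delta .
\]
The constant depends only on the quantities listed in Theorem \ref{T2} and on a bound for $\|\y_1\|_{X_T}$.
\end{proposition}

\begin{proof}
A hat denotes the difference between the quantities with indices $1$ and $2$. Let $\ps\in H^1(0,T;V)$ with $\ps(T)=0$.

\emph{Step 1: the nonlinear terms.} Put
\[
J(t)=\int_\Omega\big(\widehat\rho\,\F_2+\rho_1(\widehat\y\cdot\nabla)\y_2\big)\cdot\ps\,d\mathbf x .
\]
In view of \eqref{lip}, we can apply Proposition \ref{dens} with $\xi=\F_2(t)\cdot\ps(t)$. For almost every $t$ this gives
\begin{align*}
|J|\le{}&C\,\mathcal I\big[\|\widehat\y\|_4\big]\big(\|t\F_2\|_{H^1}\|\ps\|_4+\|t\F_2\|_4\|\ps\|_{H^1}\big)\\
&+C\,\mathcal I\big[\|\widehat\y\|_{H^1}\big]\|t\F_2\|_4\|\ps\|_4+M\|\widehat\y\|_4\|\nabla\y_2\|_2\|\ps\|_4 .
\end{align*}
In each of these products, the factor containing a derivative belongs to $L_2(0,T)$ and the other two belong to $L_4(0,T)$. By H\"older's inequality and \eqref{hardy}, for $0\le s<t'\le T$,
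\begin{equation}\label{J}
\int_s^{t'}|J|\,dt\le C\mu(s,t')\,\|\widehat\y\|_{X_{t'}}\|\ps\|_{X_{t'}},
\end{equation}
where
\[
\mu(s,t')=\|t\F_2\|_{L_2(s,t';H^1)}+\|t\F_2\|_{L_4((s,t')\times\Omega)}+\|\nabla\y_2\|_{L_2((s,t')\times\Omega)} .
\]
By Theorem \ref{exist}, $\mu(0,T)\le C$. In particular $J\in L_1(0,T)$.

\emph{Step 2: the equation for the difference.} For $s>0$, let $B^s_\y$ be the form $B_\y$ with the time integrals taken over $(s,T)$. Since $\y_2\in H^1(s,T;H^1(\Omega))$, we may use \eqref{prod} with $\vv=\y_2$ for either of the two densities. Together with \eqref{strong} for $\y_2$, this gives
\begin{align}
B^s_{\y_2}(\y_2,\ps)&=\int_\Omega(\rho_2\y_2\cdot\ps)(s)+\int_s^T\!\Big\{\int_\Omega\rho_2\f\cdot\ps+\int_\Gamma b_2\ps\cdot\ta\Big\}dt,\label{B2}\\
B^s_{\y_1}(\y_2,\ps)&=\int_\Omega(\rho_1\y_2\cdot\ps)(s)+\int_s^T\!\Big\{J+\int_\Omega\rho_1\f\cdot\ps+\int_\Gamma b_2\ps\cdot\ta\Big\}dt.\label{B1}
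\end{align}
Comparing \eqref{B2} with \eqref{wf}, we see that $\int_\Omega(\rho_2\y_2\cdot\ps)(s)\to\int_\Omega\rho_0\y_{0,2}\cdot\ps(0)$ as $s\to0$. The same holds with $\rho_1$ in place of $\rho_2$, because $\|\widehat\rho(s)\|_4\to0$ while $\|\y_2(s)\|_2\|\ps(s)\|_4$ stays bounded. We let $s\to0$ in \eqref{B1} and subtract the result from \eqref{wf} for $\y_1$:
\[
B_{\y_1}(\widehat\y,\ps)=\int_\Omega\rho_0\widehat\y_0\cdot\ps(0)+\int_{\Gamma_T}\widehat b\,\ps\cdot\ta-\int_0^TJ\,dt .
\]
Put $\w=\widehat\y-\widehat\Y\in X_T\cap L_2(0,T;V)$. Using \eqref{green}, and \eqref{prod} with $\vv=\widehat\Y$, we arrive at
\begin{multline}\label{Bw}
B_{\y_1}(\w,\ps)=\int_\Omega\rho_0\big(\widehat\y_0-\widehat\Y(0)\big)\cdot\ps(0)\\
+\int_{\Omega_T}\Big(\Delta\widehat\Y-\rho_1\big(\partial_t\widehat\Y+(\y_1\cdot\nabla)\widehat\Y\big)\Big)\cdot\ps-\int_0^TJ\,dt .
\end{multline}
By Lemma \ref{lift}, the first two integrals are bounded by $C\delta\|\ps\|_{X_T}$, and $\|\widehat\Y\|_{X_T}\le C\delta$.

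\emph{Step 3: conclusion.} Let $0\le s<t'\le T$, and let $\ps$ vanish on $[t',T]$. We apply \eqref{J} on $(0,s)$ and on $(s,t')$. Then \eqref{Bw} and Proposition \ref{duality} give
\[
\|\widehat\y\|_{X_{t'}}\le C_1\big(\delta+\|\widehat\y\|_{X_s}+\mu(s,t')\|\widehat\y\|_{X_{t'}}\big).
\]
Here $C_1$ does not depend on $s$ or $t'$, and the middle term is absent when $s=0$.

Choose $0=t_0<\dots<t_k=T$ with $C_1\mu(t_j,t_{j+1})\le\frac12$ for each $j$. By the additivity of the integrals that define $\mu$, the number $k$ can be bounded in terms of $C_1$ and $\mu(0,T)$. We obtain
\[
\|\widehat\y\|_{X_{t_1}}\le2C_1\delta,\qquad\|\widehat\y\|_{X_{t_{j+1}}}\le2C_1\big(\delta+\|\widehat\y\|_{X_{t_j}}\big),
\]
and the estimate follows by induction on $j$.
\end{proof}

\section{Proof of the main results}\label{s9}

\subsection{Proof of Theorem \ref{T1}}

Theorem \ref{exist} provides a weak solution $(\rho,\y)$ with the stated weighted regularity. Let $(\rho_1,\y_1)$ be any weak solution with the same data. Proposition \ref{compare} with $\delta=0$ gives $\y_1=\y$, and then $\rho_1=\rho[\y]=\rho$.

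It remains to prove the continuity in time. If $\y_0-\Y(0)\in V$, the last assertion of Proposition \ref{galerkin} shows that $\y\in H^1(0,T;L_2(\Omega))$. In general we approximate $\y_0-\Y(0)$ in $H$ by elements of $V$. By Proposition \ref{compare}, the corresponding velocities converge to $\y$ in $L_\infty(0,T;L_2(\Omega))$. Hence $\y\in C([0,T];L_2(\Omega))$.\qed

\subsection{Proof of Theorem \ref{T2}}

By Theorem \ref{T1}, both solutions are those of Theorem \ref{exist}. In particular $\|\y_1\|_{X_T}$ is bounded in terms of the data, and Proposition \ref{compare} gives $\|\y_1-\y_2\|_{X_T}\le C\delta$ with the stated dependence of $C$.

The Cauchy-Schwarz inequality gives $t\,\mathcal I[g](t)\le\sqrt{2t}\,\|g\|_{L_2(0,t)}$. Therefore \eqref{densest} implies
\[
\Big|\int_\Omega(\rho_1-\rho_2)(t)\,\xi\Big|\le C\sqrt t\,\|\y_1-\y_2\|_{L_2(0,T;H^1)}\|\xi\|_{H^1}\le C\delta\|\xi\|_{H^1}
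\]
for all $t\le T$ and $\xi\in H^1(\Omega)$. This is the estimate for the density.\qed

\end{document}
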